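# A short proof of the optimal error exponent for relaying one bit over two hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Scarlett determined the optimal error exponent for relaying one bit over a tandem of two binary-input channels. We give a short, self-contained proof of their theorem. The converse uses one classical testing inequality and the fact that a chain of overlapping intervals is an interval. It also improves their finite-length bound and allows any finite input alphabet on the first hop.

## 1. Problem and results

An encoder holds a uniform bit $\Theta$ and uses a discrete memoryless channel $P$, with finite alphabets, $n$ times. A relay sees the outputs $Y_1,\dots,Y_n$. At time $i$ it sends a symbol depending only on $Y_1,\dots,Y_{i-1}$ through a second such channel $Q$. A decoder estimates $\Theta$ from the $n$ outputs of $Q$.

Let $\varepsilon=p_{e,0}+p_{e,1}$ be the sum of the two conditional error probabilities. The exponent $E(P,Q)$ is the supremum over protocols of $\liminf_n-\frac1n\log\varepsilon$.

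For probability mass functions $p,q$ and $s\in[0,1]$, put
$$d_s(p,q)=-\log\sum_z p(z)^{1-s}q(z)^s .$$
We take $0^0=0$, which amounts to defining the endpoint values by continuity. Write $P_x$ and $Q_w$ for the output laws of input letters or words $x,w$. With maxima over input letters, define
$$A(s)=\max_{x,x'}d_s(P_x,P_{x'}),\qquad B(s)=\max_{w,w'}d_s(Q_w,Q_{w'}),$$
$$E^*=\max_{0\le s\le1}\min\{A(s),B(s)\}.$$
For binary inputs, $A(s)=\max\{d_s(P_0,P_1),d_{1-s}(P_0,P_1)\}$, and likewise for $B$. Let $L=\log(1/p_{\min})$, where $p_{\min}$ is the smallest nonzero transition probability of $P$ and $Q$.

**Theorem.** *Let $Q$ have input alphabet $\{0,1\}$, and let $P$ be arbitrary. Then $E(P,Q)=E^*$. Moreover, every protocol of length $n$ satisfies*
$$-\log\varepsilon\le nE^*+(\sqrt n+1)L+\log4. \tag{1}$$

### Previous results

The problem was introduced by Huleihel, Polyanskiy and Shayevitz [1] and by Jog and Loh [2]. Ling and Scarlett [3] proved $E(P,Q)\ge E^*$, with equality in special cases such as $P=Q$. In [4, Theorems 2 and 4] they proved equality whenever both channels have binary inputs, through the bound
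$$-\log\varepsilon\le nE^*+(\sqrt{2n}+4)L+\log8. \tag{2}$$
To my knowledge, theirs is the only previous proof of this converse.

### What is new

The main contribution is the proof of the converse. The proof in [4] uses nineteen lemmas. Ours uses one lemma and three steps.

1. The intermediate value theorem replaces the case analysis of skewed, balanced and neutral channels.
2. One greedily chosen output sequence replaces the prefix-free decomposition and the final concentration estimate.
3. A chain of intervals replaces the sign tracking of derivatives and the interpolation between Hamming weights.

The result is also stronger. The bound (1) improves (2) for every $n$, and $P$ need not have binary inputs. Section 5 reduces the remainder to $\frac12\log n+O(1)$.

Several ingredients are borrowed. From [4] we keep the ideas of tilting the first hop, considering the relay's best continuations after each prefix, and comparing a word with its complement. The lemma is a weighted form of the bound of Shannon, Gallager and Berlekamp [5, Theorem 5]. The greedy choice is the method of conditional probabilities [6]. Achievability is due to [3], and is reproved in Section 4 for completeness.

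## 2. A testing lemma

We use these standard facts about $d_s$.

- It is nonnegative and additive over products, and $d_s(p,p)=0$.
- If $p$ and $q$ have disjoint supports, it is infinite for all $s$. Otherwise it is finite, smooth and concave in $s\in[0,1]$.

In the finite case, the *$s$-tilt* of $(p,q)$ is the probability law $p^{1-s}q^se^{d_s(p,q)}$. The tilt of two product laws is the product of the coordinate tilts.

Put $\delta=L\sqrt n+\log2$.

**Lemma.** *Let $p$ and $q$ each be a product of $n$ laws whose nonzero masses are at least $e^{-L}$, and let $U,V\in\mathbb R$. Suppose a possibly randomized test between $p$ and $q$ errs with probability less than $e^{-U}$ under $p$ and less than $e^{-V}$ under $q$. Then for some $s\in[0,1]$,*
$$d_s(p,q)>(1-s)U+sV-\delta .$$

*Proof.* We may assume that the supports meet. Put $f=e^Up$ and $g=e^Vq$. If the test chooses $q$ with probability $\phi(z)$, then
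$$\sum\min(f,g)\le\sum f\phi+\sum g(1-\phi)<2 .$$
Choose $s\in[0,1]$ to minimize
$$Z(s)=\sum f^{1-s}g^s=e^{(1-s)U+sV-d_s(p,q)} .$$
Let $r$ be the $s$-tilt of $(p,q)$. On its support put $\Lambda=\log(f/g)$, and let $\lambda=\mathbb E_r\Lambda=-Z'(s)/Z(s)$. Minimality gives $s\lambda\ge0\ge(1-s)\lambda$, also when $s$ is an endpoint. Hence, on the support of $r$,
$$\min(f,g)=Z(s)\,r\,\min\{e^{s\Lambda},e^{-(1-s)\Lambda}\}\ge Z(s)\,r\,e^{-|\Lambda-\lambda|}.$$
Under $r$, the variable $\Lambda$ is a constant plus $n$ independent terms in $[-L,L]$. Thus $\mathbb E_r|\Lambda-\lambda|\le(\operatorname{Var}_r\Lambda)^{1/2}\le L\sqrt n$. Summing and applying Jensen's inequality gives
$$2>Z(s)\,\mathbb E_r e^{-|\Lambda-\lambda|}\ge Z(s)\,e^{-L\sqrt n}. \tag{3}$$
So $\log Z(s)<\delta$, which is the claim. ∎

## 3. The converse

We prove (1), which implies $E(P,Q)\le E^*$. Assume $E^*<\infty$, as otherwise there is nothing to prove. A randomized protocol is a mixture of deterministic ones, so assume that the protocol is deterministic.

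Let $\mu_0,\mu_1$ be the product laws of the relay's observations given $\Theta=0,1$. Let $w(y)\in\{0,1\}^n$ be the word the relay sends on observing $y$. Let $\alpha(w)$ and $\beta(w)$ be the probabilities that the decoder outputs $1$ and $0$, respectively, when $w$ is sent. Then
$$\varepsilon=\sum_y\big[\mu_0(y)\,\alpha(w(y))+\mu_1(y)\,\beta(w(y))\big].$$
Put $R=nE^*+\delta+L$. Inequality (1) says that $\varepsilon\ge\frac12e^{-R}$. Suppose instead that $\varepsilon<\frac12e^{-R}$.

### Step 1. A parameter separating the two hops

Among the words $w(y)$, let $u^0$ minimize $\alpha$ and let $v^0$ minimize $\beta$. The decoder tests $Q_{u^0}$ against $Q_{v^0}$ with both error probabilities at most $\varepsilon$. The relay, second channel and decoder together test $\mu_0$ against $\mu_1$ with the same guarantee. The lemma, with $U=V=R+\log2$, gives $a,b\in[0,1]$ such that
$$d_a(Q_{u^0},Q_{v^0})>nE^*,\qquad d_b(\mu_0,\mu_1)>nE^*+\log2. \tag{4}$$

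By additivity, $B(a)>E^*$ and $A(b)>E^*$. Since $\min(A,B)\le E^*$ everywhere,
$$A(a)\le E^*<B(a),\qquad B(b)\le E^*<A(b).$$
In particular, $A$ and $B$ are each finite at one point, so they are finite and continuous on $[0,1]$. By the intermediate value theorem, some $t$ between $a$ and $b$ satisfies
$$A(t)=B(t)\le E^*. \tag{5}$$

### Step 2. One sequence of observations

Let $r$ be the $t$-tilt of $(\mu_0,\mu_1)$. Define a measure on the relay's observations by
$$m(y)=e^R\big[\mu_0(y)\,\alpha(w(y))+\mu_1(y)\,\beta(w(y))\big]+e^{nE^*}\mu_0(y)^{1-b}\mu_1(y)^b .$$
By our supposition and (4), its total mass is less than $\frac12+\frac12=1$.

If $m(C)<r(C)$ and $C$ is partitioned, the same strict inequality holds for one of the parts. Choosing one letter at a time, we therefore find a sequence $y$ such that
$$m(C_k)<r(C_k)\qquad(0\le k\le n), \tag{6}$$
where $C_k$ is the set of sequences beginning with $y_1,\dots,y_k$. In particular $r(y)>0$, so $\mu_0(y),\mu_1(y)>0$. Define
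$$U_k=\log\frac{r(C_k)}{\mu_0(C_k)},\qquad V_k=\log\frac{r(C_k)}{\mu_1(C_k)}.$$

The $i$-th factors of $\mu_0$ and $\mu_1$ give $y_i$ a mass in $[e^{-L},1]$. So does their tilt, because $d_t\ge0$. Hence
$$|U_{k+1}-U_k|\le L,\qquad |V_{k+1}-V_k|\le L. \tag{7}$$
Writing $\mu_{\theta,i}$ for these factors, the definition of the tilt gives
$$(1-t)U_k+tV_k=\sum_{i\le k}d_t(\mu_{0,i},\mu_{1,i})\le kA(t). \tag{8}$$

Among the words in $w(C_k)$, let $u^k$ minimize $\alpha$ and let $v^k$ minimize $\beta$. For $k=0$, keep the words from Step 1. Then $e^R\mu_0(C_k)\,\alpha(u^k)\le m(C_k)$, and similarly for $\beta$. By (6),
$$\alpha(u^k)<e^{-(R-U_k)},\qquad \beta(v^k)<e^{-(R-V_k)}. \tag{9}$$

### Step 3. A chain of intervals

For $0\le k\le n$, define concave functions of $s\in[0,1]$ by
$$F_k(s)=(1-s)U_k+sV_k+\sum_{i>k}d_s\big(Q_{u^k_i},Q_{1-u^k_i}\big),$$
$$G_k(s)=(1-s)U_k+sV_k+\sum_{i>k}d_s\big(Q_{1-v^k_i},Q_{v^k_i}\big).$$
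By concavity, the sets
$$I_k=\{s:F_k(s)>nE^*\},\qquad J_k=\{s:G_k(s)>nE^*\}$$
are intervals. They have three properties.

**(i) None contains $t$.** By (8) and (5), both $F_k(t)$ and $G_k(t)$ are at most $kA(t)+(n-k)B(t)\le nE^*$.

**(ii) $a\in I_0$ and $b\in I_n$.** By (4), $F_0(a)\ge d_a(Q_{u^0},Q_{v^0})>nE^*$. By (6) with $k=n$, keeping only the last term of $m$,
$$F_n(b)=\log\frac{r(y)}{\mu_0(y)^{1-b}\mu_1(y)^b}>nE^*.$$

**(iii) $I_j$ meets $J_k$ whenever $|j-k|\le1$.** By (9) and the lemma, some $s$ satisfies
$$(1-s)U_j+sV_k+d_s(Q_{u^j},Q_{v^k})>R-\delta=nE^*+L. \tag{10}$$
The relay's $i$-th symbol depends only on its first $i-1$ observations. So $u^j$ and $v^k$ agree at all positions $i\le\min(j,k)+1$, and hence at all $i\le\max(j,k)$. Wherever they differ, each is the complement of the other. Thus $d_s(Q_{u^j},Q_{v^k})$ is at most the sum in $F_j(s)$, and also at most the sum in $G_k(s)$.

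By (7), the left side of (10) is therefore at most $\min\{F_j(s),G_k(s)\}+L$. Hence $s\in I_j\cap J_k$.

By (iii), consecutive intervals in the list
$$I_0,\ J_0,\ I_1,\ J_1,\ \dots,\ J_{n-1},\ I_n$$
overlap, so their union is an interval. By (ii), it contains $a$ and $b$, and therefore $t$. This contradicts (i) and proves (1). ∎

## 4. Achievability

We follow the block method of Ling and Scarlett [3], in which the relay reports its confidence by sending a sorted word.

Fix $s\in(0,1)$ and a real number $E$ with $0<E\le\min\{A(s),B(s)\}$. Each of $A,B$ is either continuous or identically infinite, so it suffices to show $E(P,Q)\ge E$ for all such $s$ and $E$. Label the inputs so that $d_s(P_0,P_1)\ge E$ and $d_s(Q_0,Q_1)\ge E$.

The encoder always sends $\Theta$. Fix a block length $\ell$, and put
$$\nu_\theta=P_\theta^{\otimes\ell},\qquad \tau_j=\frac{(j-(1-s)\ell)E}{s(1-s)}.$$
After receiving a block $y$, the relay counts the number $N$ of indices $j\in\{1,\dots,\ell\}$ with $\nu_1(y)\ge e^{\tau_j}\nu_0(y)$. During the next block it sends $c_N=1^N0^{\ell-N}$.

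If $N=j\ge1$, then $\nu_0(y)\le e^{-\tau_j}\nu_1(y)$. If $N=k<\ell$, then $\nu_1(y)\le e^{\tau_{k+1}}\nu_0(y)$. Since $\sum\nu_0^{1-s}\nu_1^s\le e^{-\ell E}$, it follows that
$$\nu_0(N=j)\le e^{-s\tau_j-\ell E}=e^{-jE/(1-s)},$$
$$\nu_1(N=k)\le e^{(1-s)\tau_{k+1}-\ell E}=e^{-(\ell-k-1)E/s}.$$
These bounds hold trivially for $j=0$ and $k=\ell$. Also, $d_s(Q_{c_j},Q_{c_k})\ge(k-j)E$, by additivity if $k\ge j$ and by nonnegativity otherwise.

Given $\Theta=\theta$, the decoder receives $\lfloor n/\ell\rfloor-1$ independent blocks with law $\rho_\theta=\sum_j\nu_\theta(N=j)\,Q_{c_j}$. Subadditivity of $x^s$ and $x^{1-s}$ gives
$$\sum\rho_0^{1-s}\rho_1^s\le\sum_{j,k=0}^{\ell}e^{-jE}\,e^{-(\ell-k-1)E}\,e^{-(k-j)E}=(\ell+1)^2e^{-(\ell-1)E}.$$
Since $\min(p,q)\le p^{1-s}q^s$, maximum-likelihood decoding achieves
$$\varepsilon\le\big((\ell+1)^2e^{-(\ell-1)E}\big)^{\lfloor n/\ell\rfloor-1}.$$
Letting $n\to\infty$ and then $\ell\to\infty$ gives $E(P,Q)\ge E$. This completes the proof of the theorem. ∎

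## 5. Two remarks

**A logarithmic remainder.** Section 3 proves $\varepsilon\ge\frac12e^{-nE^*-\delta-L}$ for any $\delta$ for which the lemma holds. The Berry–Esseen theorem gives a smaller $\delta$ for large $n$. It states that, for independent centered variables $X_i$ of total variance $\sigma^2>0$, the distribution function of $\sum X_i/\sigma$ is uniformly within $6\sum\mathbb E|X_i|^3/\sigma^3$ of the standard normal one [7, §XVI.5].

In the lemma, $\Lambda-\lambda$ is such a sum, with $|X_i|\le2L$ and $\sigma\le L\sqrt n$. Let $\eta=r(|\Lambda-\lambda|\le250L)$.

- If $\sigma\le125L$, Chebyshev's inequality gives $\eta\ge\frac34$.
- If $\sigma>125L$, the Berry–Esseen error is at most $12L/\sigma$. The normal density exceeds $\frac1{20}$ on $[-2,2]$, so $\eta\ge25L/\sigma-24L/\sigma\ge n^{-1/2}$.

The first inequality in (3) now proves the lemma with $\delta=250L+\log(3\sqrt n)$. Therefore every protocol satisfies
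$$\varepsilon\ \ge\ \frac{p_{\min}^{251}}{6\sqrt n}\,e^{-nE^*}.$$
The order $n^{-1/2}$ cannot be improved in general. By Stirling's formula, it is attained when $P$ is a binary symmetric channel with crossover probability in $(0,\frac12)$, $Q$ is noiseless, and the relay's last symbol is its majority vote.

**Larger relay alphabets.** The converse uses the binary input of $Q$ only in Step 3, where a symbol different from $u_i$ must equal $1-u_i$. The question in [3, 4] of whether a third relay input can help is not settled here.

## References

[1] W. Huleihel, Y. Polyanskiy and O. Shayevitz, "Relaying one bit across a tandem of binary-symmetric channels," *Proc. IEEE ISIT*, 2019, 2928–2932.

[2] V. Jog and P.-L. Loh, "Teaching and learning in uncertainty," *IEEE Trans. Inf. Theory* 67(1), 2021, 598–615.

[3] Y. H. Ling and J. Scarlett, "Optimal rates of teaching and learning under uncertainty," *IEEE Trans. Inf. Theory* 67(11), 2021, 7067–7080; arXiv:2104.06565.

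[4] Y. H. Ling and J. Scarlett, "Optimal 1-bit error exponent for 2-hop relaying with binary-input channels," arXiv:2311.14251.

[5] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. I," *Information and Control* 10(1), 1967, 65–103.

[6] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[7] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
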